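\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{{\bullet}}
\DeclareMathOperator{\conn}{conn}

\title{Hopf algebras from poset growth models: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeats and Zalel determined which Classical Sequential Growth models and which simple tree classes generate subHopf algebras of the Hopf algebra of posets, the second case being a theorem of Foissy. We give a short self-contained proof of both parts of their theorem. It rests on one rule for cutting a poset to which an element has just been added. The Hopf cases follow directly from this rule. The other cases are excluded by the connected posets with at most three elements together with a single corolla.
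\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Causal set theory models spacetime by a locally finite poset \cite{BLMS}. Its best understood dynamics are the Classical Sequential Growth (CSG) models of Rideout and Sorkin \cite{RS}, which build a poset one maximal element at a time, with weights governed by a sequence of couplings $t_0,t_1,\ldots$. Growth by single elements also appears in the algebra of renormalization. Adding leaves to rooted trees produces the Connes--Moscovici Hopf algebra \cite{CM,CK}, while adding roots produces the simple tree classes, which solve combinatorial Dyson--Schwinger equations \cite{BK,Foissy}.

Yeats and Zalel \cite{YZ} brought these constructions under one equation and asked when the coefficients of its solution generate a subHopf algebra of the Hopf algebra of posets. Their main theorem, stated below as Theorem~\ref{thm main}, has two parts. For simple tree classes the answer is a two-parameter family, and for this they quote Foissy \cite{Foissy}. For CSG models the answer consists of Transitive Percolation and the Forest, Tree and Dust models.

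The proof for CSG models in \cite{YZ}, which is the only earlier one that we know of, starts from a formula for each coefficient of the coproduct as a sum over shuffles and natural labellings. Transitive Percolation is then handled with a $q$-binomial identity, and the Forest models by reduction to the Connes--Moscovici Hopf algebra. Four separate arguments exclude the other models. The longest solves a system of nonlinear equations and continues with an induction based on two tables of labelled posets.

Here we work with the growth operator instead of with individual coefficients. If a down-set with $l$ elements is cut away, what remains grows by the same rule as before, with $t_k$ replaced by $\sum_i\binom li t_{k+i}$ (Lemma~\ref{lem cut}). Iterating this observation gives the coproduct of the generators (Lemma~\ref{lem coproduct}), and each Hopf case can be read off in a few lines. For the converse we keep the up-set small and let the size $l$ of the down-set vary. Up-sets with three elements then give a triangular \emph{linear} system for the couplings when $t_1>0$, and one corolla settles the case $t_1=0$. The same plan proves Foissy's theorem, whose differential equation comes from comparing the two rooted trees with three vertices. No labellings are counted, and only the basic properties of the Hopf algebra of posets are assumed.

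Several ingredients have earlier sources. The transformed couplings are those of cosmic renormalization, whose fixed points are known to be the percolation models \cite{Sorkin,MORS}. Lemma~\ref{lem cut} extends the rules of Connes and Kreimer for adding a root and for natural growth \cite{CK}. Lemma~\ref{lem coproduct} is an operator counterpart of the shuffle formula of \cite{YZ}. Testing connected posets is an idea of \cite{Foissy} and \cite{YZ}. Both use small posets and corollas as we do, but their main computations cut away a single element from larger and larger posets. Finally, the coproduct formula in Lemma~\ref{lem trees if} is of a well-known type, as is its derivation from the cocycle property; see \cite{BK,Foissy,OHY}.

\section{Background}

\subsection{Posets}

All posets are finite and are considered up to isomorphism. A subset $D$ of a poset $P$ is a \emph{down-set} if $x\preceq y\in D$ implies $x\in D$, and its complement $P\setminus D$ is then an \emph{up-set}. Both carry the induced order. A nonempty poset is \emph{connected} if its Hasse diagram is.

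We write $1$ for the empty poset, $\pt$ for the poset with one element and $L_n$ for the chain with $n$ elements. The \emph{corolla} $c_n$ consists of a least element and $n-1$ mutually incomparable elements above it. The connected posets with three elements are $L_3$, $V=c_3$ and $\Lambda$, shown in Figure~\ref{fig three}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(0,1.2);
\foreach \y in {0,0.6,1.2} \filldraw (0,\y) circle (2pt);
\node at (0,-0.5) {$L_3$};
\draw[thick] (2.1,0.8)--(2.5,0)--(2.9,0.8);
\filldraw (2.1,0.8) circle (2pt);
\filldraw (2.5,0) circle (2pt);
\filldraw (2.9,0.8) circle (2pt);
\node at (2.5,-0.5) {$V$};
\draw[thick] (4.6,0)--(5,0.8)--(5.4,0);
\filldraw (4.6,0) circle (2pt);
\filldraw (5,0.8) circle (2pt);
\filldraw (5.4,0) circle (2pt);
\node at (5,-0.5) {$\Lambda$};
\end{tikzpicture}
\caption{The connected posets with three elements.}\label{fig three}
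\end{figure}

\subsection{Classical Sequential Growth}

For $S\subseteq P$, let $B_S(P)$ be the poset obtained by adjoining to $P$ a new maximal element, which lies above $p\in P$ exactly when $p\preceq s$ for some $s\in S$. We put $B_+(P)=B_P(P)$. One step of the CSG model with couplings $t_0,t_1,\ldots\geq0$ chooses a subset $S$ with weight $t_{|S|}$ and replaces $P$ by $B_S(P)$. We will also need the renormalized couplings of \cite{Sorkin,MORS},
\begin{equation}\label{eq couplings}
t_k^{(l)}=\sum_{i=0}^l\binom li t_{k+i}\qquad(k,l\geq0).
\end{equation}

\subsection{Hopf algebras}

Let $\K$ be a field of characteristic $0$, and let $\cH=\bigoplus_{n\geq 0}\cH_n$ be the $\K$-vector space with basis the posets, graded by cardinality. It is a Hopf algebra \cite[Section 13.1]{AM} with disjoint union as its product and with coproduct
\[
\Delta(P)=\sum_{D\text{ down-set of }P}(P\setminus D)\otimes D .
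\]
We write $\Delta_{k,l}$ for the component of $\Delta$ in $\cH_k\otimes\cH_l$.

Given elements $a_n\in\cH_n$ for $n\geq1$, let $\cA=\K[a_1,a_2,\ldots]$ be the graded subalgebra which they generate. Since $\cH_0=\K$, the antipode is determined recursively by the product and coproduct. Hence $\cA$ is a subHopf algebra if and only if $\Delta(a_n)\in\cA\otimes\cA$ for all $n$, and in that case each $\Delta_{k,l}(a_n)$ lies in $\cA\otimes\cA$ too.

Let $\conn:\cH\to\cH$ be the linear map which fixes the connected posets and sends all others to $0$.

\begin{lemma}\label{lem conn}
If $n\geq1$ and $y\in\cA\cap\cH_n$, then $\conn(y)$ is a scalar multiple of $\conn(a_n)$.
\end{lemma}

\begin{proof}
The element $y$ is a linear combination of $a_n$ and of products of two or more generators. These products contain only disconnected posets.
\end{proof}

\section{General set up}\label{sec set up}

We recall the framework of \cite{YZ}. Given two sequences $(s_k)_{k\geq0}$ and $(t_k)_{k\geq0}$ in $\K$, neither identically zero, define a linear map on $\cH$ by
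\[
M(P)=\sum_{S\subseteq P}t_{|S|}\,s_{|P|-|S|}\,B_S(P).
\]
Put $d=\min\{k:t_k\neq0\}+\min\{k:s_k\neq0\}$. Let $b(x)=\sum_{n=1}^d b_nx^n$, where $b_n\in\cH_n$ and where $b_d\neq0$ if $d>0$. Let $f\in\K[[u]]$ satisfy $f(0)=1$. Comparing coefficients of $x^n$ shows that the equation
\begin{equation}\label{eq growth}
A(x)=b(x)+xM\big(f(A(x))\big)
\end{equation}
has exactly one solution $A(x)=\sum_{n\geq1}a_nx^n$, and that $a_n\in\cH_n$. From now on $\cA$ is the algebra generated by these $a_n$, and $a_0=1$.

\begin{definition}
For $l\geq0$, let $M_l$ be the linear map on $\cH$ given by
\[
M_l(P)=\sum_{S\subseteq P}t^{(l)}_{|S|}\,B_S(P).
\]
\end{definition}

Thus $M_0$ performs one step of CSG growth, and $M_l$ does the same with the renormalized couplings. For example,
\begin{equation}\label{eq small}
M_l(1)=t_0^{(l)}\,\pt,\qquad M_l(\pt)=t_0^{(l)}\,\pt^2+t_1^{(l)}L_2 .
\end{equation}
The following lemma describes how growth interacts with the coproduct.

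\begin{lemma}\label{lem cut}
For every poset $P$ we have, with $D$ running over the down-sets of $P$,
\begin{align}
\Delta(B_+(P))&=\sum_D B_+(P\setminus D)\otimes D+1\otimes B_+(P),\label{eq cocycle}\\
\Delta(M_0(P))&=\sum_D M_{|D|}(P\setminus D)\otimes D+\sum_D(P\setminus D)\otimes M_0(D).\label{eq rule}
\end{align}
\end{lemma}

\begin{proof}
Call the new element of $B_S(P)$ $*$. The down-sets of $B_S(P)$ are the down-sets $D$ of $P$ and, for those $D$ which contain $S$, the sets $D\cup\{*\}$. An element of $P\setminus D$ is not below any element of $D$, so whether it lies below $*$ depends only on $S\setminus D$. Therefore
\[
\Delta(B_S(P))=\sum_D B_{S\setminus D}(P\setminus D)\otimes D+\sum_{D\supseteq S}(P\setminus D)\otimes B_S(D).
\]
The case $S=P$ is \eqref{eq cocycle}. To get \eqref{eq rule}, multiply by $t_{|S|}$ and sum over $S$. In the first sum, for fixed $D$ and fixed $T=S\setminus D$, the choices of $S\cap D$ have total weight $\sum_i\binom{|D|}{i}t_{|T|+i}=t^{(|D|)}_{|T|}$.
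\end{proof}

\section{Main result}

\begin{thm}[Yeats and Zalel \cite{YZ}; part (1) after Foissy \cite{Foissy}]\label{thm main}
Let $\cA$ be the algebra generated by the coefficients of the solution of \eqref{eq growth}.
\begin{enumerate}
\item Suppose that $t_0=t_1=\cdots\neq0$, that $s_0\neq0$ and that $s_k=0$ for $k>0$. Then $\cA$ is a subHopf algebra of $\cH$ if and only if
\begin{equation}\label{eq family}
f(u)=e^{\alpha u}\quad(\alpha\in\K)\qquad\text{or}\qquad f(u)=(1-\alpha\beta u)^{-1/\beta}\quad(\alpha,\beta\in\K\setminus\{0\}).
\end{equation}
The series $f=1$ is included as $\alpha=0$.
\item Suppose that $f(u)=1+u$, that $\mathbb{R}\subseteq\K$, that $s_0=s_1=\cdots\neq0$ and that all $t_k$ are nonnegative reals. Then $\cA$ is a subHopf algebra of $\cH$ if and only if the couplings are of one of the following kinds:
\begin{enumerate}
\item $t_{k+1}/t_k=t$ for all $k\geq0$, for some $t>0$ (Transitive Percolation),
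\item $t_0>0$, $t_1>0$ and $t_k=0$ for $k>1$ (Forest models),
\item $t_1>0$ and $t_k=0$ for $k\neq1$ (Tree model),
\item $t_0>0$ and $t_k=0$ for $k>0$ (Dust model).\footnote{The theorem in \cite{YZ} prints this range as $k\geq0$. The range $k>0$ is the one used in the rest of that paper.}
\end{enumerate}
\end{enumerate}
\end{thm}

We prove a sequence of lemmas and assemble them in Section~\ref{sec proof}. Up to the end of Section~\ref{sec not hopf} we assume the hypotheses of part (2), with all $s_k=1$. Let $m$ be the least index with $t_m\neq0$. Then $M=M_0$ vanishes on $\cH_n$ for $n<m$, so \eqref{eq growth} says that
\begin{equation}\label{eq recursion}
a_n=b_n\quad(1\leq n\leq m),\qquad a_n=M_0(a_{n-1})\quad(n>m).
\end{equation}
In particular $a_m\neq0$. If $m\leq1$, then $a_1$ is a nonzero multiple of $\pt$. In that case every $a_n$ is nonzero, because the coefficients of $\pt^n$ and $c_n$ in $M_0^{n-1}(\pt)$ are at least $t_0^{n-1}$ and $t_1^{n-1}$ respectively.

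For $k,l\geq0$ define
\begin{equation}\label{eq Q}
Q_{k,l}=\sum_{0\leq v_1\leq\cdots\leq v_k\leq l}M_{v_k}\cdots M_{v_1}(1)\in\cH_k,
\end{equation}
so that $Q_{0,l}=1$. Separating the terms with $v_k=l$ gives
\begin{equation}\label{eq pascal}
Q_{k,l}=M_l(Q_{k-1,l})+Q_{k,l-1}\qquad(k\geq1),
\end{equation}
where $Q_{k,-1}=0$.

\begin{lemma}\label{lem coproduct}
For $k\geq0$ and $l\geq m$ we have $\Delta_{k,l}(a_{k+l})=Q_{k,l}\otimes a_l$.
\end{lemma}

\begin{proof}
We use induction on $k+l$. The case $k=0$ is clear. For $k\geq1$, \eqref{eq recursion} and \eqref{eq rule} give
\[
\Delta_{k,l}(a_{k+l})=(M_l\otimes\id)\Delta_{k-1,l}(a_{k+l-1})+(\id\otimes M_0)\Delta_{k,l-1}(a_{k+l-1}),
\]
where $\Delta_{k,-1}=0$. By induction the first term is $M_l(Q_{k-1,l})\otimes a_l$, and if $l>m$ then the second is $Q_{k,l-1}\otimes a_l$. If $l=m$ then the second term vanishes, as $M_0$ is zero in degrees below $m$. So does $Q_{k,m-1}$, as $M_v(1)=0$ for $v<m$. In both cases \eqref{eq pascal} finishes the proof.
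\end{proof}

We will use Lemma~\ref{lem coproduct} in the following two ways.
\begin{itemize}
\item[(S)] If $m\leq1$ and every $Q_{k,l}$ lies in $\cA$, then $\cA$ is a subHopf algebra. Indeed, the only component which the lemma may omit is $\Delta_{n,0}(a_n)=a_n\otimes1$.
\item[(N)] If $\cA$ is a subHopf algebra, $l\geq m$ and $a_l\neq0$, then $Q_{k,l}\in\cA$ for all $k$. To see this, apply to the right factor a linear form which takes the value $1$ on $a_l$.
\end{itemize}

\subsection{Transitive Percolation and Dust}

\begin{lemma}\label{lem tp}
If $t_k=t_0t^k$ for all $k\geq1$, where $t_0>0$ and $t\geq0$, then $\cA$ is a subHopf algebra.
\end{lemma}

\begin{proof}
Here $m=0$ and $M_l=(1+t)^lM_0$. So $Q_{k,l}$ is a scalar multiple of $M_0^k(1)=a_k$, and (S) applies.
\end{proof}

\subsection{The Forest and Tree models}

\begin{lemma}\label{lem forest}
If $t_1>0$ and $t_k=0$ for $k>1$, then $\cA$ is a subHopf algebra.
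\end{lemma}

\begin{proof}
Let $N(P)=\sum_{p\in P}B_{\{p\}}(P)$ be the natural growth operator. It is a derivation of $\cH$, since an element of a disjoint union belongs to exactly one of the two parts. By \eqref{eq couplings},
\[
M_l(y)=(t_0+lt_1)\,\pt\,y+t_1N(y)\qquad(y\in\cH).
\]
As $m\leq1$ we have $\pt\in\cA$, and so $t_1N(a_n)=a_{n+1}-t_0\,\pt\,a_n\in\cA$ for all $n\geq1$. Being a derivation, $N$ therefore preserves $\cA$, and hence so does each $M_l$. Thus every $Q_{k,l}$ lies in $\cA$, and (S) applies.
\end{proof}

\begin{remark}
These proofs also recover two further results of \cite{YZ}. In Lemma~\ref{lem tp} the scalar is $\sum(1+t)^{v_1+\cdots+v_k}$, which is the Gaussian binomial coefficient $\binom{k+l}{k}_{1+t}$. In Lemma~\ref{lem forest}, $\cA$ is the smallest $N$-stable subalgebra containing $\pt$, which is the Connes--Moscovici Hopf algebra.
\end{remark}

\subsection{Excluding the other CSG models}\label{sec not hopf}

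\begin{lemma}\label{lem zero}
If $t_1=0$ and $\cA$ is a subHopf algebra, then $t_k=0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Suppose not, and let $l\geq1$ be least with $t_l>0$. Either $m=0$ or $m=l$, so $a_l\neq0$, and (N) gives $Q_{n,l}\in\cA$ for all $n$. Take $n=m+2$.

Each maximal element of $c_n$ has exactly one element below it, so $B_S(P)=c_n$ forces $|S|=1$. Since $t_1=0$, the corolla $c_n$ does not occur in $a_n=M_0(a_{n-1})$. By Lemma~\ref{lem conn} it does not occur in $Q_{n,l}$ either. But all summands of \eqref{eq Q} have nonnegative coefficients, and the summand $M_l^n(1)$ contains $c_n$ with coefficient at least
\[
t_0^{(l)}\big(t_1^{(l)}\big)^{n-1}\geq t_l\,(l\,t_l)^{n-1}>0 .
\]
This is a contradiction.
\end{proof}

Lemma~\ref{lem zero} covers every model with $m\geq2$, whatever the coefficients of $b(x)$ may be. They need not be probabilities, or even real.

\begin{lemma}\label{lem positive}
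If $t_1>0$ and $\cA$ is a subHopf algebra, then either $t_k=0$ for all $k>1$, or there is a $t>0$ such that $t_{k+1}=t\,t_k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Here $m\leq1$, so (N) applies to every $l\geq m$. Put $y_0=M_0(\pt)$, and put $y_l=Q_{2,l}$ for $l\geq1$. Then $M_l(y_l)\in\cA$ for all $l\geq0$. Indeed, $M_0(y_0)$ is a multiple of $a_3$, and for $l\geq1$ we have $M_l(y_l)=Q_{3,l}-Q_{3,l-1}$, where $Q_{3,0}=M_0^3(1)=t_0M_0(y_0)$.

Write $y_l=p_l\,\pt^2+q_lL_2$. We have $t_1^{(l)}\geq t_1>0$ and $t_0^{(1)}>0$, so $q_l>0$ by \eqref{eq small}. Going through the subsets of the two posets with two elements gives
\[
\conn M_l(\pt^2)=t_2^{(l)}\Lambda,\qquad \conn M_l(L_2)=t_1^{(l)}V+\big(t_1^{(l)}+t_2^{(l)}\big)L_3 .
\]
Hence, with $\tau_l=t_2^{(l)}/t_1^{(l)}$,
\begin{equation}\label{eq three}
\frac{\conn M_l(y_l)}{q_l\,t_1^{(l)}}=V+(1+\tau_l)\,L_3+\tau_l\,\frac{p_l}{q_l}\,\Lambda .
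\end{equation}
By Lemma~\ref{lem conn} these elements are all multiples of $\conn(a_3)$. Each contains $V$ with coefficient $1$, so they are all equal.

The coefficient of $L_3$ shows that $\tau_l=t$ does not depend on $l$. That is,
\[
\sum_{i=0}^l\binom li\big(t_{i+2}-t\,t_{i+1}\big)=0\qquad\text{for all }l\geq0 .
\]
This system is triangular, so $t_{k+1}=t\,t_k$ for all $k\geq1$. If $t=0$ we are done.

If $t>0$, then the coefficient of $\Lambda$ in \eqref{eq three} shows that $y_1$ is proportional to $y_0$. By \eqref{eq Q} and \eqref{eq small} we have $y_1=t_0\,y_0+(2t_0+t_1)M_1(\pt)$. Therefore
\[
M_1(\pt)=(t_0+t_1)\,\pt^2+(1+t)\,t_1L_2
\]
is proportional to $y_0=t_0\,\pt^2+t_1L_2$. The factor must be $1+t$, and so $t_1=t\,t_0$.
\end{proof}

\subsection{Simple tree classes}

In this subsection $A=A(x)$ is the solution of
\begin{equation}\label{eq dse}
A=xB_+(f(A)).
\end{equation}
We work in $(\cH\otimes\cH)[[x]]$ and put
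\[
U=1\otimes A,\qquad W=\Delta(A)-U,\qquad \widehat B=B_+\otimes\id .
\]
Then $\cA$ is a subHopf algebra exactly when $W\in(\cA\otimes\cA)[[x]]$. The map $\widehat B$ commutes with multiplication by any series with coefficients in $1\otimes\cH$. Since $\Delta$ is multiplicative, applying it to \eqref{eq dse} and using \eqref{eq cocycle} gives
\begin{equation}\label{eq W}
W=x\widehat B\big(f(U+W)\big).
\end{equation}
This equation determines the coefficients of $W$ recursively, so it has only one solution without constant term.

\begin{lemma}\label{lem trees if}
If $f$ is as in \eqref{eq family}, then $\cA$ is a subHopf algebra.
\end{lemma}

\begin{proof}
Let $\gamma=0$ in the exponential case and $\gamma=\alpha\beta$ in the other. In both cases
\[
f\big(u+(1-\gamma u)v\big)=f(u)f(v).
\]
Put $z=xf(U)/(1-\gamma U)$ and $Y=\sum_{n\geq1}(a_n\otimes1)z^n$. Substituting $z$ for $x$ in \eqref{eq dse} gives $Y=z\widehat B(f(Y))$. Hence
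\[
x\widehat B\Big(f\big(U+(1-\gamma U)Y\big)\Big)=xf(U)\,\widehat B(f(Y))=(1-\gamma U)Y .
\]
So $(1-\gamma U)Y$ solves \eqref{eq W} and therefore equals $W$. Its coefficients lie in $\cA\otimes\cA$.
\end{proof}

\begin{lemma}\label{lem trees only if}
If $\cA$ is a subHopf algebra, then $f$ is as in \eqref{eq family}.
\end{lemma}

\begin{proof}
Put $\alpha=f'(0)$. From \eqref{eq dse} we find
\[
a_1=\pt,\qquad a_2=\alpha L_2,\qquad a_3=\alpha^2L_3+\tfrac12f''(0)\Lambda .
\]
Since $A=\pt\,x+\cdots$, the substitution $g\mapsto g(A)$ is injective on $\K[[u]]$. Write $F,F',F''$ for $f(A),f'(A),f''(A)$, and let $W_n$ be the part of $W$ whose left factor has degree $n$. Then $W_0=0$, and expanding \eqref{eq W} by Taylor's formula gives in turn\footnote{The right factors are Butcher's elementary differentials \cite{Butcher}, divided by symmetry factors.}
\[
W_1=x\,\pt\otimes F,\qquad W_2=x^2L_2\otimes FF',\qquad W_3=x^3\Big(L_3\otimes F(F')^2+\tfrac12\Lambda\otimes F^2F''\Big).
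\]
The left factors here are connected, as are the posets in $a_2$ and $a_3$. Applying linear forms to the right factor and using Lemma~\ref{lem conn}, we see that $W_2=a_2\otimes G_2$ and $W_3=a_3\otimes G_3$ for some $G_2,G_3\in\cH[[x]]$.

If $\alpha=0$ then $a_2=0$, so $FF'=0$. As $F$ is invertible, $f'=0$ and $f=1$. If $\alpha\neq0$ then $F'$ is invertible too, and comparing $W_3$ with $a_3$ gives
\[
\frac{f f''}{(f')^2}=\frac{f''(0)}{\alpha^2}.
\]
Call this constant $1+\beta$. Then $(f/f')'=-\beta$, so $f'/f=\alpha/(1-\alpha\beta u)$. Integrating, with $f(0)=1$, gives \eqref{eq family}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For $c\neq0$, the series $A(x/c)$ solves \eqref{eq growth} with $M/c$ and $b(x/c)$ in place of $M$ and $b(x)$, and its coefficients generate the same algebra $\cA$. We may therefore divide $M$ by any nonzero constant.

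In part (1) we have $b=0$ and $M=s_0t_0B_+$. So we may assume that \eqref{eq growth} is \eqref{eq dse}, and the claim is Lemmas~\ref{lem trees if} and~\ref{lem trees only if}.

In part (2) we have $M=s_0M_0$, so we may assume that all $s_k=1$. Lemma~\ref{lem tp} shows that (a) and (d) give subHopf algebras, and Lemma~\ref{lem forest} shows that (b) and (c) do. Conversely, let $\cA$ be a subHopf algebra. If $t_1=0$, then Lemma~\ref{lem zero} gives (d), since the couplings are not all zero. If $t_1>0$, then Lemma~\ref{lem positive} gives (a), (b) or (c).
\end{proof}

\section{Conclusions}

The proof gives a reason for the list of CSG models in Theorem~\ref{thm main}. The left factors of the coproduct are grown with the renormalized couplings of causal set cosmology, so $\cA$ is closed under the coproduct whenever renormalized growth stays inside $\cA$. For Transitive Percolation and Dust this happens because renormalization only rescales the growth operator. For the Forest and Tree models it happens because renormalization only adds a multiple of the operator $y\mapsto\pt\,y$.

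Yeats and Zalel also ask about couplings which are not nonnegative reals. Lemmas~\ref{lem cut} and~\ref{lem coproduct} and the criteria (S) and (N) hold for arbitrary couplings in $\K$, and they show that the list must then be longer. For example, let $t_0\neq0$ and $t_k=(-1)^{k-1}t_1$ for $k\geq1$. For every $l\geq1$ the operator $M_l$ is multiplication by $(t_0+t_1)\,\pt$. Each summand of $Q_{k,l}$ is then a multiple of some $\pt^{k-j}a_j$, and $\cA$ is a subHopf algebra by (S). We do not attempt the classification for general couplings here.

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem{BK} C.~Bergbauer and D.~Kreimer, Hopf algebras in renormalization theory: locality and Dyson--Schwinger equations from Hochschild cohomology, \emph{IRMA Lect. Math. Theor. Phys.} 10 (2006), 133--164. arXiv:hep-th/0506190.

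\bibitem{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin, Space-time as a causal set, \emph{Phys. Rev. Lett.} 59 (1987), 521--524.

\bibitem{Butcher} J.~C.~Butcher, An algebraic theory of integration methods, \emph{Math. Comp.} 26 (1972), 79--106.

\bibitem{CK} A.~Connes and D.~Kreimer, Hopf algebras, renormalization and noncommutative geometry, \emph{Comm. Math. Phys.} 199 (1998), 203--242. arXiv:hep-th/9808042.

\bibitem{CM} A.~Connes and H.~Moscovici, Hopf algebras, cyclic cohomology and the transverse index theorem, \emph{Comm. Math. Phys.} 198 (1998), 199--246.

\bibitem{Foissy} L.~Foissy, Fa\`a di Bruno subalgebras of the Hopf algebra of planar trees from combinatorial Dyson--Schwinger equations, \emph{Adv. Math.} 218 (2008), 136--162. arXiv:0707.1204.

\bibitem{MORS} X.~Martin, D.~O'Connor, D.~P.~Rideout and R.~D.~Sorkin, On the ``renormalization'' transformations induced by cycles of expansion and contraction in causal set cosmology, \emph{Phys. Rev. D} 63 (2001), 084026. arXiv:gr-qc/0009063.

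\bibitem{OHY} N.~Olson-Harris and K.~Yeats, The algebraic structure of Dyson--Schwinger equations with multiple insertion places, arXiv:2501.12350.

\bibitem{RS} D.~P.~Rideout and R.~D.~Sorkin, Classical sequential growth dynamics for causal sets, \emph{Phys. Rev. D} 61 (2000), 024002.

\bibitem{Sorkin} R.~D.~Sorkin, Indications of causal set cosmology, \emph{Internat. J. Theoret. Phys.} 39 (2000), 1731--1736. arXiv:gr-qc/0003043.

\bibitem{YZ} K.~Yeats and S.~Zalel, Hopf algebras from poset growth models, \emph{Electron. J. Combin.} 31(3) (2024), \#P3.9. arXiv:2310.17547.

\end{thebibliography}

\end{document}
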